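\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\rF}{\mathrm F}
\newcommand{\rW}{\mathrm W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
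\newcommand{\ran}{\operatorname{ran}}

\title{Maximal regularity is not determined by the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every unbounded generator with continuous or $\rL^1$-maximal regularity shares its domain with generators of analytic semigroups that have neither continuous nor $\rL^p$-maximal regularity, for any $p$. These fill an entire connected component of the set of analytic generators with that domain, and an open subset of every other component. We also show that, among the Besov and Triebel--Lizorkin spaces, the domain forces $\rL^p$-maximal regularity only in the Hilbert space case. On $\rL^q(\RR^d)$, $1<q<\infty$, $q\neq2$, a counterexample with domain $\rW^{2,q}$ can be chosen translation invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let a Banach space $X_1$ be continuously and densely embedded in a Banach space $X$, and consider the Cauchy problem
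\begin{equation}\label{acp}
x'(t)=Ax(t)+f(t),\quad t\in[0,1],\qquad x(0)=0.
\end{equation}
Here $A$ belongs to the set $\cH=\cH(X_1,X)$ of operators in $\cL(X_1,X)$ which, with domain $X_1$, generate a strongly continuous analytic semigroup on $X$. Let $\rF$ stand for $\rC$ or $\rL^p$, $1\le p\le\infty$. We say that $A$ has \emph{$\rF$-maximal regularity}, and write $A\in\cM_\rF$, if the mild solution of \eqref{acp} lies in $\rF([0,1],X_1)$ whenever $f\in\rF([0,1],X)$. When a quasilinear or fully nonlinear parabolic equation is linearized, the couple $(X_1,X)$ stays fixed while $A$ varies with the state. One therefore needs maximal regularity for a whole family of operators with a common domain, see \cite{Amann,Angenent,CS,DPG}.

On Hilbert spaces, $\cM_{\rL^p}=\cH$ for $1<p<\infty$ by de Simon's theorem \cite{deSimon}. Kalton and Lancien \cite{KL} showed that every other space with an unconditional basis carries an analytic semigroup without maximal regularity, see also \cite{Fackler}. The generator is a multiplier for a conditional Schauder decomposition, and its domain is dictated by the construction. On UMD spaces maximal regularity is characterized by $R$-sectoriality \cite{Weis}, and the UMD assumption cannot be omitted \cite{LNVW}.

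At the endpoints, geometry plays a larger role. If $X_1\ne X$ and $\cM_\rC\neq\emptyset$, then $X$ contains $c_0$ by Baillon's theorem \cite{Baillon,EG}. Guerre-Delabri\`ere \cite{GD} proved the counterpart for $\rL^1$ and $\ell^1$. Jacob, Schwenninger and Wintermayr \cite{JSW} removed the $c_0$-alternative by asking for $x(1)\in X_1$ for all $f\in\rL^\infty$, which forces $X_1=X$. Their result has since been extended to general control operators \cite{PS,APS}. The main source of positive examples is the theorem of Da Prato and Grisvard \cite{DPG}. It gives $\rC$-maximal regularity for \emph{every} analytic generator after passing to a continuous interpolation space. Similarly, by a result of Kalton and Portal \cite{KP}, $\rL^1$-maximal regularity amounts to $D(A)=(X,D(A^2))_{1/2,1}$, a condition on spaces only.

All of this suggests that maximal regularity, at least at the endpoints, is a property of the couple:
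\begin{equation}\label{question}
\text{does }\cM_\rF\neq\emptyset\text{ imply }\cM_\rF=\cH\,?
\end{equation}
For $\rF=\rC$ this question belongs to the framework of Angenent \cite{Angenent}, see also \cite{CS}, and we believe that it goes back to that work. We know of no earlier answer for any $\rF$. A positive answer would reduce maximal regularity to resolvent estimates, once a single model operator is understood. Existing transfer results require more, such as a small perturbation or information on a second space of the Sobolev scale, cf.\ \cite{KKW}. The $H^\infty$-calculus is known not to be determined by the domain \cite{MY}, but those examples live on Hilbert spaces, where \eqref{question} holds.

Our main result, Theorem \ref{thm:main}, states that for $\rF=\rC$ and $\rF=\rL^1$ the answer is negative for \emph{every} couple with $\cM_\rF\neq\emptyset$ and $X_1\ne X$. Two natural weakenings fail as well. Some connected component of $\cH$ contains no operator with maximal regularity of any kind, and such operators are dense in no component. So the $c_0$-alternative in Baillon's theorem also disappears if maximal regularity is required of all generators with the given domain.

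For $1<p<\infty$, we show that a couple of Besov or Triebel--Lizorkin spaces satisfies $\cM_{\rL^p}=\cH$ only if it consists of Hilbert spaces, Corollary \ref{cor:scales}. On $\rL^q$, $q\neq2$, the domain in the Kalton--Lancien theorem can be prescribed to be that of any analytic generator with compact resolvent, Corollary \ref{cor:compact}. For instance, a line segment of analytic generators with domain $\rW^{2,q}\cap\rW^{1,q}_0$ leads from the Dirichlet Laplacian into an open set of operators without maximal regularity. In Section \ref{sec:fourier} we construct a counterexample on $\RR^d$ which is a Fourier multiplier and has the same Sobolev scale as the Laplacian.

The proofs in Sections \ref{sec:endpoint} and \ref{sec:segments} use output feedback. We attach input and output operators to $A$ so that the transfer function is close to a coordinate cut-off which moves with the frequency. We then choose a feedback for which the closed loop is bounded but not $R$-bounded. On $c_0$ and $\ell^1$ a modified shift suffices. In general, the feedback locates the cut-off by a binary search.

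\subsection{Notation and basic facts}

All spaces are complex. We write $R(\lambda,A)=(\lambda-A)^{-1}$, and $(S(t))_{t\ge0}$ is the semigroup generated by $A$. We put
\[
G(\lambda)=G_A(\lambda)=-AR(\lambda,A)=I-\lambda R(\lambda,A).
\]
An operator $A\in\cL(X_1,X)$ is called \emph{stable} if $G_A$ exists and is bounded on $\overline{\CC}_+=\{\operatorname{Re}\lambda\ge0\}$. Equivalently, $A\in\cH$ and its semigroup is exponentially stable. In that case, on $\overline\CC_+$,
\begin{equation}\label{eq:G}
I-G(\lambda)=-\lambda A^{-1}G(\lambda),\qquad G(\lambda)\to0\text{ strongly as }|\lambda|\to\infty,
\end{equation}
and $A^{-1}\in\cL(X)$ commutes with $G(\lambda)$.

Let $(\epsilon_j)$ be independent random signs. The \emph{$R$-bound} $\cR(\mathcal F)$ of a family $\mathcal F$ of operators is the least $C$ such that
\[
\EE\Big\|\sum_j\epsilon_jT_jx_j\Big\|^2\le C^2\,\EE\Big\|\sum_j\epsilon_jx_j\Big\|^2
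\]
for all finite choices of $T_j\in\mathcal F$ and $x_j$. It is subadditive and submultiplicative, and $\cR(\{T_n\})\le\sum_n\|T_n\|$. We abbreviate $\cM=\cM_{\rL^2}$. The following facts hold in arbitrary Banach spaces.

\begin{itemize}
\item[(F1)] $\cH$ and $\cM$ are open in $\cL(X_1,X)$. The sets $\cH$ and $\cM_\rF$ are invariant under $A\mapsto A-\omega$. Moreover $\cM_\rF\subset\cM$ for every $\rF$, with equality for $\rF=\rL^p$, $1<p<\infty$. See \cite{Amann,Dore} and \cite[Chapter 17]{HNVW}.
\item[(F2)] If $A\in\cM$, then $\{G_A(\ii s):|s|\ge s_0\}$ is $R$-bounded for some $s_0\ge0$. If $A$ is also stable, one can take $s_0=0$. See \cite{CP} and \cite[Chapter 17]{HNVW}.
\item[(F3)] If $A\in\cM_\rC$, then $f\mapsto A\int_0^1S(t)f(t)\dd t$ is bounded from $\rC([0,1],X)$ to $X$, by the closed graph theorem. If $A\in\cM_{\rL^1}$, then $\int_0^1\|AS(t)x\|\dd t\le C\|x\|$ for $x\in X$, see \cite[Theorem 3.6]{KP}.
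\end{itemize}

Let $E_q=\ell^q$ for $1\le q<\infty$ and $E_\infty=c_0$, over any countable index set, with unit vectors $e_v$. The corresponding direct sums are denoted by $(\bigoplus F_n)_q$. If the norm of a sequence space is monotone in the moduli of the coordinates, then for distinct coordinates $v_j$,
\begin{equation}\label{eq:diag}
\EE\Big\|\sum_j\epsilon_jy_j\Big\|\ge\Big\|\sum_jy_j(v_j)e_{v_j}\Big\|.
\end{equation}
Indeed, multiply the coordinate $v_j$ by $\epsilon_j$, discard all other coordinates and move the expectation inside the norm. For $T\in\cL(E_q)$ we write
\[
T[v,w]=(Te_w)(v)\ \text{ if }q<2,\qquad T[v,w]=(Te_v)(w)\ \text{ if }q>2.
\]
Thus $T[\cdot,\cdot]$ is the matrix of $T$ if $q<2$, and its transpose if $q>2$.

\begin{lemma}\label{lem:count}
Let $q\ne2$ and $\gamma=|\frac1q-\frac12|$, and let $\mathcal F\subset\cL(E_q)$ be $R$-bounded. For each $w$ and $a>0$, there are at most $(\cR(\mathcal F)/a)^{1/\gamma}$ indices $v$ such that $|T[v,w]|\ge a$ for some $T\in\mathcal F$.
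\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be such indices, with operators $T_1,\dots,T_n$. If $q<2$, take $x_j=e_w$. Then \eqref{eq:diag} gives $an^{1/q}\le\cR(\mathcal F)n^{1/2}$. If $q>2$, take $x_j=e_{v_j}$. Looking only at the coordinate $w$ gives $an^{1/2}\le\cR(\mathcal F)n^{1/q}$.
\end{proof}

We also need the usual closed-loop formula of systems theory.

\begin{lemma}\label{lem:feedback}
Let $A$ be stable, let $E$ be a Banach space, and let $J\in\cL(E,X)$, $Q\in\cL(X,E)$, $K\in\cL(E)$. Put $H(\lambda)=QG_A(\lambda)J$ and $L=I-JKQ$. Suppose that $(I-KH(\lambda))^{-1}$ exists and is bounded on $\overline\CC_+$. Then $L$ is invertible, $LA$ is stable, and
\begin{equation}\label{eq:loop}
QL^{-1}G_{LA}(\lambda)J=H(\lambda)(I-KH(\lambda))^{-1}.
\end{equation}
If moreover $LA\in\cM$, then $\{(I-KH(\ii s))^{-1}:s\in\RR\}$ is $R$-bounded.
\end{lemma}

\begin{proof}
With $u=J$ and $v=KQG_A(\lambda)$ we have
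\[
\lambda-LA=(I-uv)(\lambda-A),\qquad vu=KH(\lambda).
\]
Since $(I-uv)^{-1}=I+u(I-vu)^{-1}v$, the operator $LA$ is stable. The case $\lambda=0$ shows that $L$ is invertible. Next, $L^{-1}G_{LA}=G_A(I-uv)^{-1}$ and $(I-uv)^{-1}u=u(I-vu)^{-1}$, which gives \eqref{eq:loop}. The last claim follows from (F2) and $(I-KH)^{-1}=I+KH(I-KH)^{-1}$.
\end{proof}

\section{Endpoint maximal regularity and the domain}\label{sec:endpoint}

The following property of a couple is the only hypothesis in our general constructions.

\begin{definition}
The couple $(X_1,X)$ \emph{contains $E$ at infinity} if $X_1$ has a complemented subspace isomorphic to $E$ on which the inclusion $X_1\to X$ is compact.
\end{definition}

A stable $A$ is an isomorphism from $X_1$ onto $X$. Given such an $A$, the condition means that there are $J\in\cL(E,X)$ and $Q\in\cL(X,E)$ such that $QJ=I$ and $A^{-1}J\colon E\to X$ is compact.

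We first show that endpoint maximal regularity implies this condition. The vectors used for $\rC$ are those of Baillon's proof \cite{Baillon,EG}. The fact that the resolvent sends them to a null sequence was a key point in \cite{JSW}.

\begin{lemma}\label{lem:c0}
Let $A$ be stable and $J_0\in\cL(c_0,X)$. Suppose that $z_n=J_0e_n$ satisfies $\inf_n\|z_n\|>0$ and $A^{-1}z_n\to0$. Then there are $J\in\cL(c_0,X)$ and $Q=(z_n^*)_n\in\cL(X,c_0)$ such that $QJ=I$, $A^{-1}J$ is compact, and
\begin{equation}\label{eq:rows}
\lim_{n\to\infty}\|z_n^*A^{-1}\|=0,\qquad\lim_{|\lambda|\to\infty}\|z_n^*G(\lambda)\|=0\ \text{ for each }n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta>0$. Using \eqref{eq:G}, we alternately select a subsequence, still denoted by $(z_n)$, and numbers $1=\mu_0<\mu_1<\dots\to\infty$ such that $\|A^{-1}z_n\|\le2^{-n}$ and
\begin{equation}\label{eq:hump}
\begin{aligned}
\|(I-G(\mu))z_n\|&\le\eta2^{-n}&&\text{for }0\le\mu\le\mu_{n-1},\\
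\|G(\mu)z_n\|&\le\eta2^{-n}&&\text{for }\mu\ge\mu_n.
\end{aligned}
\end{equation}
Restrict $J_0$ to this subsequence. Then $A^{-1}J_0$ is compact. The operators
\[
\psi_j=G(\mu_{j-1})-G(\mu_j)
\]
tend to $0$ strongly, map $X$ into $X_1$, and satisfy $\|A^{-1}\psi_j\|\to0$. By \eqref{eq:hump}, $\|\psi_jz_n-\delta_{jn}z_n\|\le2\eta2^{-n}$.

Choose $y_j^*\in X^*$ with $y_j^*(z_j)=1$ and $\|y_j^*\|=\|z_j\|^{-1}$, and put $z_j^*=y_j^*\psi_j$. Then $Q$ maps $X$ boundedly into $c_0$. For small $\eta$, all rows of $QJ_0-I$ have $\ell^1$-norm at most $\frac12$, so we can set $J=J_0(QJ_0)^{-1}$. Finally, \eqref{eq:rows} follows from $\|A^{-1}\psi_n\|\to0$ and $\psi_nG(\lambda)=-R(\lambda,A)A\psi_n$.
\end{proof}

\begin{proposition}\label{prop:Baillon}
Let $X_1\neq X$. If $\cM_\rC\neq\emptyset$, then the couple contains $c_0$ at infinity. If $\cM_{\rL^1}\neq\emptyset$, then it contains $\ell^1$ at infinity.
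\end{proposition}

\begin{proof}
Take a stable $A$ in the respective class. Since $A$ is unbounded, Hille's theorem \cite{Hille} gives $\limsup_{t\to0}\|tAS(t)\|\ge1/\mathrm e$. So there are $t_n\to0$ such that the intervals $[t_n,2t_n]\subset(0,1)$ are disjoint and $T_n=t_nAS(2t_n)$ has norm greater than $\frac16$. Fix unit vectors $y_n$ with $\|T_ny_n\|>\frac16$. Note that $\|A^{-1}T_n\|\to0$.

Let $A\in\cM_\rC$, and let $\varphi_n$ be the tent function of height $2$ on $[t_n,2t_n]$. Applying (F3) to finite sums $f(t)=\sum_na_n\varphi_n(t)S(2t_n-t)y_n$ gives
\[
\Big\|\sum_na_nT_ny_n\Big\|\le C\max_n|a_n|.
\]
Hence Lemma \ref{lem:c0} applies to $z_n=T_ny_n$.

Let $A\in\cM_{\rL^1}$. Since $T_nx=\int_{t_n}^{2t_n}S(2t_n-t)AS(t)x\dd t$, (F3) gives $\sum_n\|T_nx\|\le C\|x\|$. Choose $y_n^*$ of norm at most $6$ such that $z_n^*=y_n^*T_n$ satisfies $z_n^*(y_n)=1$. Then $Q=(z_n^*)_n\in\cL(X,\ell^1)$, and \eqref{eq:rows} holds. Therefore we can pass to a subsequence and choose $(\mu_n)$ so that \eqref{eq:hump} holds with $\eta=\frac14$ for the functionals $z_n^*(I-G(\mu))$ and $z_n^*G(\mu)$. With $\psi_j$ as before, define $J_0\in\cL(\ell^1,X)$ by $J_0e_j=\psi_jy_j$. Then $|z_n^*(J_0e_j)-\delta_{nj}|\le2^{-n-1}$, so $\|QJ_0-I\|\le\frac12$. Since $A^{-1}J_0e_j\to0$, the operator $A^{-1}J_0$ is compact. Put $J=J_0(QJ_0)^{-1}$.
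\end{proof}

Next we produce the moving cut-off. On $E=(\bigoplus_{n\ge1}F_n)_q$ and for real $\alpha\ge0$, let $D_\alpha$ multiply the $n$th summand by
\[
d_\alpha(n)=\min\{1,\max\{n-\alpha,0\}\}.
\]
For an integer $n$, $D_n$ is the projection onto the summands with index greater than $n$.

\begin{proposition}\label{prop:stair}
Let $A$ be stable and $E=(\bigoplus_nF_n)_q$. Assume one of the following.
\begin{itemize}
\item[(a)] $1\le q\le\infty$, all $F_n=\CC$, and the couple contains $E_q$ at infinity.
\item[(b)] $q=2$, $1\le r\le\infty$, all $F_n$ are finite-dimensional $\ell^r$-spaces, and the couple contains $(\bigoplus_n\ell^r_n)_2$ at infinity.
\end{itemize}
Then for each $\eps>0$ there are $J\in\cL(E,X)$, $Q\in\cL(X,E)$ and $s_n\uparrow\infty$ such that $H=QGJ$ satisfies
\[
\inf_{\alpha\ge0}\|H(\lambda)-D_\alpha\|<\eps\quad(\lambda\in\overline\CC_+),\qquad
\|H(\ii s_n)-D_n\|\le\eps2^{-n}\quad(n\ge1).
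\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $E^0=(\bigoplus_\nu F^0_\nu)_q$, where $F_\nu^0=\CC$ in case (a), and where every finite-dimensional $\ell^r$-space occurs infinitely often in case (b). The couple contains $E^0$ at infinity, since in case (b) it is complemented in $(\bigoplus_n\ell^r_n)_2$. Let $P_\nu$ be the projection onto $F_\nu^0$. Put $|T|_\nu=\|TP_\nu\|$ if $q<\infty$ and $|T|_\nu=\|P_\nu T\|$ if $q=\infty$. In both cases $\|T\|\le\sum_\nu|T|_\nu$. We claim that there are $J^0$, $Q^0$ such that $H^0=Q^0GJ^0$ satisfies
\begin{equation}\label{eq:sep}
\lim_{\nu\to\infty}\sup_{|\lambda|\le s}|I-H^0(\lambda)|_\nu=0\quad(s>0),\qquad
\lim_{|\lambda|\to\infty}|H^0(\lambda)|_\nu=0\quad(\nu\ge1).
\end{equation}

Start with $Q^0J^0=I$ and $A^{-1}J^0$ compact. If $q>1$, unit vectors from distinct summands are weakly null, so $\|A^{-1}J^0P_\nu\|\to0$. If $q=1$, choose a subsequence along which $A^{-1}J^0e_{\nu_j}$ converges. Passing to the span of the vectors $\frac12(e_{\nu_{2j}}-e_{\nu_{2j+1}})$, which is a complemented copy of $\ell^1$, we reach the same conclusion. Now \eqref{eq:sep} follows from \eqref{eq:G} if $q<\infty$. If $q=\infty$, it follows from \eqref{eq:G} and \eqref{eq:rows} once $J^0,Q^0$ are replaced by the operators of Lemma \ref{lem:c0}. Let $C=\sup_\lambda\|H^0(\lambda)\|$.

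\emph{Step 2.} Fix $m\in\NN$ and $\eta>0$. Let $\tilde E=(\bigoplus_l\tilde F_l)_q$ arise from $E$ by repeating each summand $m$ times. By \eqref{eq:sep} we can alternately choose $\nu_1<\nu_2<\dots$ with $F^0_{\nu_l}=\tilde F_l$, and $0=b_0<b_1<\dots\to\infty$, such that
\begin{align*}
|I-H^0(\lambda)|_{\nu_l}&\le\eta2^{-l}\quad\text{for }|\lambda|\le b_{l-1},\\
\sum_{j\le l}|H^0(\lambda)|_{\nu_j}&\le\eta2^{-l}\quad\text{for }|\lambda|\ge b_l.
\end{align*}
Let $\tilde H$ be the compression of $H^0$ to the chosen summands. Denote the coordinate projections and cut-offs on $\tilde E$ by $\tilde P_l$ and $\tilde D_l$. Summing the estimates gives
\begin{align*}
\|\tilde H(\ii b_l)-\tilde D_l\|&\le2\eta2^{-l},\\
\|\tilde H(\lambda)-\tilde D_l-Z_l(\lambda)\|&\le2\eta\qquad\text{for }b_{l-1}\le|\lambda|\le b_l,
\end{align*}
where $Z_l=\tilde H\tilde P_l$ if $q<\infty$ and $Z_l=\tilde P_l\tilde H$ if $q=\infty$.

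\emph{Step 3.} We make $Z_l$ small by averaging. Let $U\colon E\to\tilde E$ repeat each entry $m$ times, and let $W\colon\tilde E\to E$ take arithmetic means over the same groups. Then
\[
\|U\|=m^{1/q},\qquad\|W\|=m^{-1/q},\qquad W\tilde D_lU=D_{l/m}.
\]
Moreover $\|\tilde P_lU\|=1$ and $\|W\tilde P_l\|=1/m$. Hence $\|WZ_lU\|$ is at most $Cm^{-1/q}$ if $q<\infty$, and at most $C/m$ if $q=\infty$. For large $m$ and small $\eta$, the assertion holds with $H=W\tilde HU$ and $s_n=b_{nm}$.
\end{proof}

The feedback for $\ell^1$ and $c_0$ is built from the following matrices. The underlying phenomenon is related to the result of Andrews, Smith and Ward \cite{ASW} that an operator on $\ell^1$ with uniformly invertible finite sections need not have an LU-factorization.

\begin{example}\label{ex:matrix}
On $\ell^1_N$, $N\ge2$, put $K_N=I-B_N$, where
\[
B_Ny=\big(-y_2,\dots,-y_N,\ y_1+\dots+y_N\big).
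\]
Then $\|K_N\|\le3$. Let $\alpha=n-\theta$ with $n\in\{1,\dots,N\}$ and $\theta\in[0,1]$, and consider the system
\[
(I-K_ND_\alpha)x=(I-D_\alpha)x+B_ND_\alpha x=f.
\]
Adding the equations with index $j\ge n$ gives $x_n=\sum_{j\ge n}f_j$. The equations with index $j<N$, as far as they occur, read
\begin{align*}
x_j&=f_j\quad(j<n-1),&x_{n-1}&=f_{n-1}+\theta x_n,\\
x_{j+1}&=-f_j\quad(n<j<N),&x_{n+1}&=(1-\theta)x_n-f_n.
\end{align*}
Thus $\|x\|_1\le\|f\|_1+2|x_n|\le3\|f\|_1$. Taking also $\theta=1$ and $f=e_N$, we obtain
\begin{equation}\label{eq:matrix}
\|(I-K_ND_\alpha)^{-1}\|\le3,\qquad\big(D_{n-1}(I-K_ND_{n-1})^{-1}\big)[n,N]=1.
\end{equation}
On $\ell^\infty_N$ we replace $K_N$ by its transpose. The identities
\[
(I-DK)^{-1}=I+D(I-KD)^{-1}K,\qquad(I-DK)^{-1}D=D(I-KD)^{-1}
\]
show that \eqref{eq:matrix} remains true, with $10$ in place of $3$.
\end{example}

\begin{theorem}\label{thm:component}
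Suppose that $\cH\neq\emptyset$ and that the couple contains $c_0$ or $\ell^1$ at infinity. Then some connected component of $\cH$ is disjoint from $\cM$.
\end{theorem}

\begin{proof}
Let $E$ be the respective space and let $A$ be stable. Split $\NN$ into consecutive blocks $\{o_N+1,\dots,o_N+N\}$, $N\ge2$. Let $K$ act on the block of length $N$ by the matrix of Example \ref{ex:matrix}. Then $\|K\|\le3$ and $\|(I-KD_\alpha)^{-1}\|\le10$ for all $\alpha\ge0$. Take $J$, $Q$, $(s_n)$ from Proposition \ref{prop:stair} with $\eps=\frac1{60}$. By a Neumann series, Lemma \ref{lem:feedback} applies, so $LA\in\cH$ for $L=I-JKQ$.

For $A'\in\cH$ and all sufficiently large $N$ define
\[
f_N(A')=\frac1{N-1}\sum_{n=2}^N\big(QL^{-1}G_{A'}(\ii s_{o_N+n-1})J\big)[o_N+n,\,o_N+N].
\]
By \eqref{eq:loop}, \eqref{eq:matrix} and $\|H(\ii s_n)-D_n\|\to0$, we have $f_N(LA)\to1$.

Let $A'\in\cM$. By (F2) and Lemma \ref{lem:count} there is $C$ such that, for large $N$, all terms of the sum have modulus at most $C$, and at most $(C/a)^2$ of them have modulus at least $a$. Since $a>0$ is arbitrary, $f_N(A')\to0$.

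Let $\mathcal O$ be the interior of $\{A'\in\cH:f_N(A')\to0\}$. It contains the open set $\cM$ but not $LA$. It remains to show that $\mathcal O$ is closed in $\cH$. Let $A''\in\cH$ lie in the closure of $\mathcal O$. The operators $R(\ii s,A'')$ are bounded in $\cL(X,X_1)$ for $s\ge s_0$. By a Neumann series, the same holds uniformly on an open ball $\mathcal B\subset\cH$ around $A''$. So for large $N$ the functions $f_N$ are holomorphic and uniformly bounded on $\mathcal B$. Fix a point of $\mathcal O\cap\mathcal B$. Every complex line through it meets $\mathcal B$ in a convex domain, and $f_N\to0$ on a non-empty open part of that domain. By Vitali's theorem, $f_N\to0$ on the whole domain. These lines cover $\mathcal B$, hence $A''\in\mathcal O$.
\end{proof}

\section{Maximal regularity along line segments}\label{sec:segments}

Theorem \ref{thm:component} leaves open whether maximal regularity propagates within a component. It also says nothing about reflexive spaces. A second feedback settles both points.

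Consider the disjoint union of the complete binary trees $\mathcal T_k$ of depth $k=1,2,\dots$. Attach a space $F_w$ to each vertex $w$ in one of two ways.
\begin{itemize}
\item[(a)] $q\in[1,\infty]\setminus\{2\}$, $r=2$, and $F_w=\CC$.
\item[(b)] $q=2$, $r\in[1,\infty]\setminus\{2\}$, and $F_w$ is the $\ell^r$-space over the leaves of the subtree rooted at $w$.
\end{itemize}
Let $Y=(\bigoplus_wF_w)_q$ and $\gamma=|\frac1q-\frac1r|$. Fix numbers
\[
\sigma=(4/5)^\gamma<\rho_-<\rho<\rho_+<1.
\]
For a child $v$ of $w$ there are natural contractions $F_w\to F_v$ and $F_v\to F_w$. They are identities in case (a), and restriction and extension by zero in case (b). We define $K\in\cL(Y)$ as follows. If $q<r$, it sends $x\in F_w$ to $\rho$ times the sum of its images at the two children of $w$. If $q>r$, it sends $x\in F_v$ to $\rho$ times its image at the parent of $v$. It vanishes at leaves and at roots, respectively. For a leaf $t$, let $\Pi_t$ be the projection onto the summands on the branch from the root to $t$. Then
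\begin{equation}\label{eq:K}
\|K\|\le2,\qquad\|\Pi_tK\Pi_t\|\le\rho.
\end{equation}

\begin{lemma}\label{lem:branch}
Let $A$ be stable. Suppose that the couple contains $E_q$ at infinity in case {\rm(a)}, and $(\bigoplus_n\ell^r_n)_2$ in case {\rm(b)}. For each $\eps>0$ there are $J\in\cL(Y,X)$, $Q\in\cL(X,Y)$ and numbers $s_t>0$, indexed by the leaves, such that $H=QGJ$ has the following properties.
\begin{enumerate}
\item Each $H(\lambda)$, $\lambda\in\overline\CC_+$, is within $\eps$ of a contraction $\Gamma$ with $\Gamma=\Pi_t\Gamma\Pi_t$ for some leaf $t$.
\item $\sum_t\|H(\ii s_t)-\Pi_t\|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Traverse the trees one after another, depth first. Record each vertex when its subtree is entered and again when it is left. In this way $w$ receives two positions $w^-<w^+$ in $\NN$. The intervals $[w^-,w^+]$ are nested along branches and disjoint for incomparable vertices.

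Let $E=(\bigoplus_nF_n)_q$ with $F_{w^\pm}=F_w$. Define $U\colon Y\to E$ and $W\colon E\to Y$ by
\[
(Uy)_{w^\pm}=y_w,\qquad(Wx)_w=x_{w^+}-x_{w^-}.
\]
Then $\|U\|\|W\|\le2$. The operator $WD_\alpha U$ multiplies $F_w$ by $d_\alpha(w^+)-d_\alpha(w^-)\in[0,1]$. This factor vanishes unless $w^--1<\alpha<w^+$, so $WD_\alpha U$ is a contraction supported on one branch. For a leaf $t$ and $\alpha=t^-$ it equals $\Pi_t$. Now apply Proposition \ref{prop:stair} with $\eps/2$ and compose with $U$ and $W$.
\end{proof}

The operator $(I-K\Pi_t)^{-1}$ connects the root of $\mathcal T_k$ with the leaf $t$ with amplitude $\rho^k$. Randomizing over the $2^k$ leaves gains a factor $2^{\gamma k}$, which exceeds $\rho^{-k}$ exponentially. The next two results show that in case (a) this growth survives perturbations.

\begin{lemma}\label{lem:cone}
There is $\kappa\in(0,1-\rho)$ with the following property. Let $k\ge1$, and let $V=(V_{ij})_{i,j=0}^k$ have norm at most $\kappa$ on some $\ell^u_{k+1}$, $1\le u\le\infty$. Assume that $|V_{ij}|\le\kappa\sigma^{i-j}$ for $i>j$. Let $\Sigma$ be the shift $\Sigma e_j=e_{j+1}$, $\Sigma e_k=0$. Then $a=(I-\rho\Sigma-V)^{-1}e_0$ satisfies $|a_k|\ge\frac12\rho_-^k$.
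\end{lemma}

\begin{proof}
Put $c=(1-\sigma/\rho_-)^{-1}+(1-\rho_+)^{-1}$ and choose $\kappa>0$ with $c\kappa<\min\{\rho-\rho_-,\rho_+-\rho\}$. Since $\rho+\kappa<1$, the vector $a=(I-\rho\Sigma-\theta V)^{-1}e_0$ depends continuously on $\theta\in[0,1]$. The set of $\theta$ for which
\begin{equation}\label{eq:cone}
|a_0|\ge\tfrac12,\qquad\rho_-|a_{i-1}|\le|a_i|\le\rho_+|a_{i-1}|\quad(1\le i\le k)
\end{equation}
is closed and contains $0$. If \eqref{eq:cone} holds, then for $i\ge1$,
\[
|a_i-\rho a_{i-1}|\le\kappa|a_{i-1}|\Big(\sum_{j<i}\sigma^{i-j}\rho_-^{-(i-1-j)}+\sum_{j\ge i}\rho_+^{j-i+1}\Big)\le c\kappa|a_{i-1}|.
\]
Likewise $|a_0-1|\le c\kappa|a_0|$. So all inequalities in \eqref{eq:cone} are strict, and the set is also open in $[0,1]$. Hence it contains $\theta=1$.
\end{proof}

The count in the next proof is the familiar one for words avoiding forbidden patterns, cf.\ \cite{Miller,Rosenfeld}.

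\begin{proposition}\label{prop:robust}
In case {\rm(a)}, let $\delta=15^{-\gamma}\kappa$. Let $V_t\in\cL(Y)$, indexed by the leaves, satisfy $\cR(\{V_t\})\le\delta$. Then the operators $T_t=(I-(K+V_t)\Pi_t)^{-1}$ exist and are not $R$-bounded.
\end{proposition}

\begin{proof}
We have $\|\Pi_t(K+V_t)\Pi_t\|\le\rho+\kappa<1$. So $T_t$ exists, and its compression to $\ran\Pi_t$ is the inverse of $I-\Pi_t(K+V_t)\Pi_t$ on that space.

Fix $k$. Let $v\in\mathcal T_k$ be a descendant of $w$ at distance $m\ge1$. Call the pair $(v,w)$ \emph{bad} if $|V_t[v,w]|>\kappa\sigma^m$ for some $t$. By Lemma \ref{lem:count}, for given $w$ and $m$ the number of bad pairs is at most
\[
\big(\delta/(\kappa\sigma^m)\big)^{1/\gamma}=\tfrac1{15}(5/4)^m.
\]
Call a vertex \emph{good} if the path from the root to it contains no bad pair. Let $n_i$ be the number of good vertices of depth $i$, so $n_0=1$. A child of a good vertex is good unless it forms a bad pair with one of its ancestors, all of which are good. Hence
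\[
n_i\ge2n_{i-1}-\frac1{15}\sum_{m=1}^i(5/4)^mn_{i-m}.
\]
It follows by induction that $n_i\ge\frac32n_{i-1}$. Indeed, the induction hypothesis gives $n_{i-m}\le(2/3)^{m-1}n_{i-1}$, so the subtracted term is at most $\frac1{10}\sum_{m\ge1}(5/6)^mn_{i-1}=\frac12n_{i-1}$. Thus there are at least $(3/2)^k$ good leaves.

Let $w_0,\dots,w_k=t$ be the branch of a good leaf. The matrix $V=(V_t[w_i,w_j])_{i,j}$ satisfies the assumptions of Lemma \ref{lem:cone}, with $u=q$ if $q<2$ and $u=q'$ if $q>2$. The matrix $(T_t[w_i,w_j])_{i,j}$ equals $(I-\rho\Sigma-V)^{-1}$. Therefore $|T_t[t,w_0]|\ge\frac12\rho_-^k$. Lemma \ref{lem:count} now gives
\[
\cR(\{T_t\})\ge\tfrac12\rho_-^k(3/2)^{\gamma k}\ge\tfrac12(6/5)^{\gamma k},
\]
and $k$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:segment}
Let $A\in\cM$.
\begin{itemize}
\item[(a)] Suppose that the couple contains $c_0$ or $\ell^q$, $q\in[1,\infty)\setminus\{2\}$, at infinity. Then a line segment in $\cH$ joins $A$ to an operator outside the closure of $\cM$.
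\item[(b)] Suppose that the couple contains $(\bigoplus_n\ell^r_n)_2$, $r\in[1,\infty]\setminus\{2\}$, at infinity. Then a line segment in $\cH$ joins $A$ to an operator outside $\cM$.
\end{itemize}
\end{theorem}

\begin{proof}
By (F1) we may assume that $A$ is stable. For $\Gamma$ as in Lemma \ref{lem:branch}, \eqref{eq:K} gives $\|(K\Gamma)^m\|\le2\rho^{m-1}$ for $m\ge1$. Thus
\[
\|(I-zK\Gamma)^{-1}\|\le C_0:=1+\frac2{1-\rho},\qquad|z|\le1.
\]
Let $\eps\le1/(8C_0)$, and in case (a) also $\eps\le\delta/16$. Then $\|(I-zK\Gamma')^{-1}\|\le2C_0$ whenever $\|\Gamma'-\Gamma\|\le2\eps$. Take $J$, $Q$, $(s_t)$ from Lemma \ref{lem:branch}. By Lemma \ref{lem:feedback}, $(I-zJKQ)A\in\cH$ for $|z|\le1$. We show that $LA$, where $L=I-JKQ$, is the required endpoint.

(b) Suppose that $LA\in\cM$. By Lemma \ref{lem:feedback}, the operators $(I-KH(\ii s_t))^{-1}$ are $R$-bounded. So are the operators $T_t=(I-K\Pi_t)^{-1}$, because the differences have summable norms. For a leaf $t$ of $\mathcal T_k$, let $e_t$ be the unit vector of $F_t$, and let $e_t'$ be the unit vector labelled $t$ at the root. Signed sums of the $e_t$ have norm $2^{k/2}$, and signed sums of the $e_t'$ have norm $2^{k/r}$. If $r>2$, then $T_te_t'$ has the coordinate $\rho^k$ at $e_t$. If $r<2$, then $T_te_t$ has the coordinate $\rho^k$ at $e_t'$. In both cases \eqref{eq:diag} gives $\cR(\{T_t\})\ge(2^\gamma\rho)^k\to\infty$, a contradiction.

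(a) The operators $LA'$, where $A'=(I+Z)A$ and $Z\in\cL(X)$ is small, form a neighbourhood of $LA$. Since $\lambda-A'=(I+ZG_A(\lambda))(\lambda-A)$, such an $A'$ is stable, and
\[
G_{A'}=(I+Z)G_A(I+ZG_A)^{-1}.
\]
As $Z\to0$, the difference $G_{A'}-G_A$ tends to $0$ uniformly on $\overline\CC_+$. By (F2) for $A$, its $R$-bound on $\ii\RR$ tends to $0$ as well. Let $H'=QG_{A'}J$. For all small $Z$, Lemma \ref{lem:feedback} therefore applies to $A'$, and the operators $\Theta_t=H'(\ii s_t)-\Pi_t$ satisfy $\cR(\{\Theta_t\})\le2\eps$.

Put $V_t=(I-K\Theta_t)^{-1}K-K$. A Neumann series gives $\cR(\{V_t\})\le16\eps\le\delta$. Moreover,
\[
(I-(K+V_t)\Pi_t)^{-1}=(I-KH'(\ii s_t))^{-1}(I-K\Theta_t).
\]
If $LA'$ were in $\cM$, the right-hand side would be $R$-bounded by Lemma \ref{lem:feedback}. This contradicts Proposition \ref{prop:robust}.
\end{proof}

Together with Section \ref{sec:endpoint}, this answers \eqref{question} at the endpoints for all couples.

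\begin{theorem}\label{thm:main}
Let $(X_1,X)$ be a couple for which at least one $A\in\cH$ has $\rC$-maximal regularity or $\rL^1$-maximal regularity. Then the following are equivalent.
\begin{enumerate}
\item Every $A\in\cH$ has $\rC$-maximal regularity.
\item Every $A\in\cH$ has $\rL^1$-maximal regularity.
\item Every connected component of $\cH$ contains an operator with $\rL^2$-maximal regularity.
\item The operators with $\rL^2$-maximal regularity are dense in some connected component of $\cH$.
\item $X_1=X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X_1=X$, all generators in $\cH$ are bounded, so (1) and (2) hold. By (F1), each of (1) and (2) implies (3) and (4). If $X_1\neq X$, the couple contains $c_0$ or $\ell^1$ at infinity by Proposition \ref{prop:Baillon}. Then (3) fails by Theorem \ref{thm:component}, and (4) fails by Theorem \ref{thm:segment}(a).
\end{proof}

This applies in particular to the little H\"older couples $(h^{2+\alpha},h^\alpha)$, $0<\alpha<1$, of the Da Prato--Grisvard theory. It also applies to the domain of Kato's example on $c_0$, see \cite[Example 2.3]{JSW}. We turn to couples on which no endpoint regularity is assumed.

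\begin{corollary}\label{cor:compact}
Let $\cH\ne\emptyset$ and $q\in[1,\infty]\setminus\{2\}$. Suppose that either
\begin{itemize}
\item the inclusion $X_1\to X$ is compact and $X$ contains a complemented copy of $E_q$, or
\item $X$ is isomorphic to $E_q$ and $X_1\neq X$.
\end{itemize}
Then every component of $\cH$ contains a non-empty open set disjoint from $\cM$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:segment}, it suffices to show that the couple contains $E_q$ at infinity. Since $\cH\ne\emptyset$, the spaces $X_1$ and $X$ are isomorphic. This settles the first case. In the second case, the inclusion has non-closed range, so it is not bounded below on any closed subspace of finite codimension. Hence it is compact on some infinite-dimensional subspace, and that subspace contains a copy of $E_q$ which is complemented in $X_1$, see \cite[Propositions 2.c.4 and 2.a.2]{LT}.
\end{proof}

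The first case covers every infinite-dimensional space $X=\rL^q(\Omega)$, $q\in[1,\infty)\setminus\{2\}$, with the domain of any analytic generator with compact resolvent.

\begin{corollary}\label{cor:scales}
Let $s\in\RR$, $m>0$ and $1\le r,q<\infty$. Let $(X_1,X)$ be the Besov couple $(B^{s+m}_{r,q},B^s_{r,q})$ or the Triebel--Lizorkin couple $(F^{s+m}_{r,q},F^s_{r,q})$ on $\RR^d$. Then $\cM=\cH$ if and only if $r=q=2$.
\end{corollary}

\begin{proof}
Sufficiency is de Simon's theorem. For necessity, note that $-(1-\Delta)^{m/2}\in\cH$. So it is enough to verify a hypothesis of Theorem \ref{thm:segment} when $(r,q)\ne(2,2)$.

We use the description of these spaces by sufficiently smooth Daubechies wavelets \cite{Triebel}. Keep one mother wavelet and only the dyadic cubes in $\Omega=[0,1)^d$. This gives a complemented subspace $Z$ of $X_1$. Each level $j$ of $Z$ is finite-dimensional, and in normalized coefficients the inclusion multiplies it by $2^{-jm}$. So the inclusion is compact on $Z$.

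In the Besov case $Z\cong(\bigoplus_j\ell^r_{2^{jd}})_q$. It contains complemented copies of $\ell^q$ and of $(\bigoplus_n\ell^r_n)_q$. In the Triebel--Lizorkin case $Z$ is isomorphic to the space of those $(c_j)\in\rL^r(\Omega,\ell^q)$ for which $c_j$ is constant on the dyadic cubes of level $j$. A sequence of disjoint cubes spans a complemented copy of $\ell^r$. The sequences of constant functions form a copy of $\ell^q$, which is complemented by integration over $\Omega$.
\end{proof}

\begin{remark}
The compactness in the definition of ``at infinity'' cannot be dropped. Let $X=Z\oplus H$ and $X_1=Z\oplus H_1$, with $Z$ arbitrary and $(H_1,H)$ a couple of Hilbert spaces. Up to a bounded perturbation, every $A\in\cH$ has the form $A(z,h)=(A_1h,A_2h)$ with $A_2\in\cH(H_1,H)$. So $\cM=\cH$ by de Simon's theorem. In contrast to the endpoint case, we do not have a description of all couples with $\cM=\cH$. We also do not know whether Theorem \ref{thm:segment}(b) holds with the closure of $\cM$.
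\end{remark}

\section{The translation invariant case}\label{sec:fourier}

As recalled in the introduction, $D(A)$ and $D(A^2)$ together determine $\rL^1$-maximal regularity. We now show that for $1<p<\infty$ not even all the spaces $D(A^n)$ determine $\rL^p$-maximal regularity. The construction uses a multiplier whose spectrum is larger than the closure of its range. This is in the spirit of Zafran's work on the Wiener--Pitt phenomenon in $\rL^q$ \cite{Zafran}. We need the lacunary pieces of the multiplier to tend to zero in norm, so we give a direct construction.

Fix $q\in(1,\infty)\setminus\{2\}$ and $\gamma=|\frac1q-\frac12|$. Choose integers $N_k$ with $N_k^{-\gamma}\le4^{-k}$, and put $\ell_0=1$, $\ell_k=N_k^{-k}\ell_{k-1}$. Let $\tau_k$ be translation by $\ell_ke_1$ on $\rL^q(\RR^d)$. For $k\ge1$, $j\in\{0,\dots,N_k-1\}^k$ and $\omega\in\{\pm1\}^k$, set
\[
\mu_{k,j,\omega}=\frac1{kN_k^\gamma}\sum_{i=1}^k\omega_i\,\tau_k^{\,j_iN_k^{i-1}}.
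\]
Enumerate these operators as $(\mu_n)_{n\ge1}$ in order of increasing $k$, and let $I_k$ be the set of indices $n$ belonging to $k$. Then $\|\mu_n\|\le\frac14$ and $\|\mu_n\|\to0$.

For $n\in I_k$ put $\xi_n=2\pi4^n\ell_k^{-1}e_1$, and let $P_n$ be the Fourier projection onto the cube $\xi_n+\ell_k^{-1}[-1,1]^d$. The Littlewood--Paley theorem in the first variable and the vector-valued M.~Riesz theorem \cite{Grafakos} give
\begin{equation}\label{eq:LP}
\Big\|\sum_nP_nf\Big\|_q\approx\Big\|\Big(\sum_n|P_nf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,
\end{equation}
uniformly over all sets of summation indices. In particular, $\sum_nU_nP_n$ converges strongly for every $R$-bounded sequence of translation invariant operators $U_n$.

\begin{lemma}\label{lem:T}
The operators $T_l=\sum_{n>l}\mu_nP_n$, $l\ge0$, are uniformly bounded on $\rL^q(\RR^d)$. There is $\zeta\neq0$ which lies in the spectrum of every $T_l$.
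\end{lemma}

\begin{proof}
Multiplier norms on $\rL^q$ and $\rL^{q'}$ agree, so in the two estimates below we may assume $q>2$. Put $u=q/2$, so that $1-1/u=2\gamma$.

\emph{Upper estimate.} Let $\EE_k$ be the conditional expectation for the grid of cubes of side $\ell_k$. These grids are nested. For $n\in I_k$, let $f_n^*$ be the function which on each cube of the $k$th grid equals the supremum of $|P_nf|$ over that cube. Since $P_nf$ has spectrum in a cube of side $2/\ell_k$, the function $f_n^*$ is dominated by a fixed multiple of the Hardy--Littlewood maximal function of $P_nf$. Put
\[
h_k=\sum_{n\in I_k}(f_n^*)^2,\qquad h=\sum_kh_k,\qquad
g_k=\frac1{kN_k^{2\gamma}}\sum_{i=1}^k\sum_{n\in I_k}\tau_k^{\,j_i(n)N_k^{i-1}}(f_n^*)^2.
\]
The Fefferman--Stein inequality and \eqref{eq:LP} give $\|h\|_u\lesssim\|f\|_q^2$. By convexity, $\sum_{n\in I_k}|\mu_nP_nf|^2\le g_k$.

For fixed $i$, split $h_k$ into $N_k$ non-negative parts $h_{k,a}$ according to the value $a=j_i(n)$. By H\"older's inequality,
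\[
\sum_a\|h_{k,a}\|_u\le N_k^{2\gamma}\Big(\sum_a\|h_{k,a}\|_u^u\Big)^{1/u}\le N_k^{2\gamma}\|h_k\|_u.
\]
Hence $\|g_k\|_u\le\|h_k\|_u$ and $\sum_k\|g_k\|_u^u\le\|h\|_u^u$. All translations in $g_k$ are shorter than $\ell_{k-1}$, so
\[
\EE_{k-1}g_k\le N_k^{-2\gamma}(I+\tau_{k-1})\EE_{k-1}h_k.
\]
Therefore $\sum_k\|\EE_{k-1}g_k\|_u\le\|h\|_u$.

We now argue as in the Burkholder--Rosenthal inequality \cite{Burkholder}. The partial sums $G_m=g_1+\dots+g_m$, with $G_0=0$, satisfy
\[
G_m^u\le u\sum_{k\le m}g_kG_k^{u-1}\lesssim\sum_{k\le m}\big(g_k^u+g_kG_{k-1}^{u-1}\big).
\]
The function $G_{k-1}$ is constant on the cubes of the $(k-1)$st grid. When integrating the last term, we may thus replace $g_k$ by $\EE_{k-1}g_k$. This yields
\[
\|G_m\|_u^u\lesssim\|h\|_u^u+\|G_m\|_u^{u-1}\|h\|_u,
\]
and so $\|G_m\|_u\lesssim\|f\|_q^2$. By \eqref{eq:LP}, all finite partial sums of $\sum_n\mu_nP_n$ are uniformly bounded. Band-limited functions are dense, so the series $T_l$ converge strongly and are uniformly bounded.

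\emph{Lower estimate.} Fix $k$ and put $M=N_k^k$. The numbers $b(j)=\sum_ij_iN_k^{i-1}$ run through $0,\dots,M-1$. Expanding the $k$th power gives
\begin{equation}\label{eq:polar}
2^{-k}\sum_\omega\omega_1\cdots\omega_k\,\mu_{k,j,\omega}^k=\frac{k!}{k^k}M^{-\gamma}\tau_k^{b(j)}.
\end{equation}
Let $\phi\ne0$ be a Schwartz function with spectrum in $[-1,1]^d$, and let $\phi_k=\phi(\cdot/\ell_k)$. For each $\omega$ put
\[
f_\omega=\sum_j\mathrm e^{\ii\xi_{n(k,j,\omega)}\cdot x}\,\tau_k^{-b(j)}\phi_k.
\]
The function $\sum_{b<M}|\phi(\cdot+be_1)|$ has $\rL^\infty$-norm $O(1)$ and $\rL^1$-norm $O(M)$. Hence $\|f_\omega\|_q\lesssim M^{1/q}\|\phi_k\|_q$. The modulations commute with $\tau_k$. By \eqref{eq:LP}, the triangle inequality in $\rL^q(\ell^2)$ and \eqref{eq:polar},
\begin{align*}
\max_\omega\|T_0^kf_\omega\|_q
&\gtrsim2^{-k}\sum_\omega\Big\|\Big(\sum_j\big|\mu_{k,j,\omega}^k\tau_k^{-b(j)}\phi_k\big|^2\Big)^{1/2}\Big\|_q\\
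&\ge\frac{k!}{k^k}M^{1/2-\gamma}\|\phi_k\|_q\ge\mathrm e^{-k}M^{1/q}\|\phi_k\|_q.
\end{align*}
Thus $\|T_0^k\|\gtrsim\mathrm e^{-k}$, with a constant independent of $k$.

Consequently $T_0$ has a spectral value $\zeta$ with $|\zeta|\ge1/\mathrm e>\frac14$. On $\ran P_n$ the operator $T_0$ equals $\mu_n$ and has norm at most $\frac14$. Removing the reducing subspaces $\ran P_1,\dots,\ran P_l$ therefore shows that $\zeta$ lies in the spectrum of $T_l$.
\end{proof}

\begin{theorem}\label{thm:fourier}
Let $d\ge1$ and $q\in(1,\infty)\setminus\{2\}$. There is a Fourier multiplier $A$ on $\rL^q(\RR^d)$ with the following properties.
\begin{enumerate}
\item Its symbol is $-(1+o(1))|\xi|^2$ as $|\xi|\to\infty$, and $D(A^n)=\rW^{2n,q}(\RR^d)$ for all $n\in\NN$.
\item It generates an analytic semigroup of angle $\pi/2$.
\item It does not have $\rL^p$-maximal regularity for any $p$.
\end{enumerate}
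\end{theorem}

\begin{proof}
Let $A_0=\Delta-1$ and $z=-\ii\pi/(2\zeta)$, and put $A=\mathrm e^{zT_0}A_0$. The operator $\mathrm e^{zT_0}$ is invertible and translation invariant, and the symbol of $T_0$ vanishes at infinity. This proves (1).

Let $a_n=1+|\xi_n|^2$, so that $a_{n+1}\ge8a_n$. Bernstein's inequality on the cube centred at $\xi_n$ gives
\begin{equation}\label{eq:Bern}
\|(A_0+a_n)P_n\|\lesssim4^{-n}a_n.
\end{equation}
In particular $\|A_0P_n\|\lesssim a_n$ and $\|A_0^{-1}P_n\|\lesssim a_n^{-1}$. Fix $\theta<\pi$. On the sector $|\arg\lambda|\le\theta$, the function $G=G_{A_0}$ is bounded, and therefore
\[
\|G(\lambda)P_n\|\lesssim a_n/|\lambda|,\qquad\|(I-G(\lambda))P_n\|\lesssim|\lambda|/a_n.
\]
We have $\mathrm e^{zT_l}-I=\sum_{n>l}(\mathrm e^{z\mu_n}-I)P_n$. For $a_l\le|\lambda|<a_{l+1}$ it follows that
\[
\big\|I+(\mathrm e^{zT_0}-I)G(\lambda)-\mathrm e^{zT_l}\big\|\lesssim\sum_n8^{-|n-l|}\|\mathrm e^{z\mu_n}-I\|.
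\]
The right-hand side tends to $0$ as $l\to\infty$, while the inverses $\mathrm e^{-zT_l}$ are uniformly bounded. Since
\[
\lambda-A=\big(I+(\mathrm e^{zT_0}-I)G(\lambda)\big)(\lambda-A_0),
\]
the operators $\lambda R(\lambda,A)$ exist and are bounded for large $\lambda$ in the sector. This proves (2).

Suppose that $A\in\cM$. By (F2), the operators $a_nR(\ii a_n,A)$, $n>l$, are $R$-bounded for some $l$. Hence $\sum_{n>l}a_nR(\ii a_n,A)P_n$ is bounded. By \eqref{eq:Bern} and $\mathrm e^{z\mu_n}\to I$, after increasing $l$ we have
\[
\big\|a_nR(\ii a_n,A)P_n-(\ii+\mathrm e^{z\mu_n})^{-1}P_n\big\|\lesssim4^{-n},\qquad n>l.
\]
Consequently,
\[
\sum_{n>l}(\ii+\mathrm e^{z\mu_n})^{-1}P_n+(\ii+1)^{-1}\Big(I-\sum_{n>l}P_n\Big)
\]
is a bounded inverse of $\ii+\mathrm e^{zT_l}$. But $-\ii=\mathrm e^{z\zeta}$ lies in the spectrum of $\mathrm e^{zT_l}$ by Lemma \ref{lem:T}. So $A\notin\cM$, and (3) follows from (F1).
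\end{proof}

\end{document}
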